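\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hh}{\hat{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Frobenius manifolds for the Toda lattice hierarchy]
{A Direct Construction of the Infinite-dimensional Frobenius Manifolds
for the Toda Lattice Hierarchy}
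\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wu and Zuo that certain pairs
of meromorphic functions, with poles of order $N$ at infinity and $M$
at the origin, form a semisimple Frobenius manifold. Tangent vectors
are multiplied by a division with remainder, and the potential is
obtained from the Leibniz rule. For $N\ge2$ one cubic term has to be
added to the potential stated by Wu and Zuo. We show that the
associativity equations fail without this term, and that with it the
metric and the product are exactly theirs.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Dubrovin's Frobenius manifolds \cite{Du} give a geometric form to the
WDVV associativity equations, and in finite dimension they govern
integrable hierarchies with one spatial variable. For two spatial
variables one needs manifolds of infinite dimension. Carlet, Dubrovin
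and Mertens \cite{CDM} found the first example, which belongs to the
dispersionless Toda lattice hierarchy and consists of pairs of
functions with simple poles. Wu and Xu \cite{WX} adapted the method to
the two-component BKP hierarchy. Wu and Zuo \cite{WZ} then treated the
Toda case with poles of arbitrary orders, and our aim is to simplify
the proof of their main theorem.

The method of \cite{CDM} was later extended to Whitham hierarchies
\cite{MWZ1,MWZ2}. Different constructions are due to Raimondo
\cite{Ra}, for the dispersionless KP equation, and to Szablikowski
\cite{Sz}, who uses the Rota--Baxter identity. Recently Rossi
\cite{Ro} recovered the cotangent product and the metric of \cite{CDM}
from the relative Gromov--Witten theory of the projective line.

A \emph{Frobenius manifold} of charge $d$ carries on each tangent space
a commutative associative product with unity $e$ and a nondegenerate
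symmetric bilinear form $\la\ ,\ \ra$, such that
$c(X,Y,Z)=\la X\cdot Y,Z\ra$ is symmetric and:
\begin{itemize}
\item[(F1)] the Levi-Civita connection $\nabla$ of $\la\ ,\ \ra$ is
flat, and $\nabla e=0$;
\item[(F2)] the $4$-tensor $\nabla c$ is symmetric;
\item[(F3)] there is an Euler vector field $E$ with $\nabla\nabla E=0$,
$\Lie_E(\cdot)=\cdot$ and $\Lie_E\la\ ,\ \ra=(2-d)\la\ ,\ \ra$.
\end{itemize}
A \emph{potential} is a function $F$ with $c(X,Y,Z)=XYZF$ for all flat
vector fields; its existence implies (F2). As in \cite{WZ},
\emph{semisimple} means that the tangent algebra at a generic point
has no nonzero nilpotent element.

We now fix the setting. Let $\cH$, $\cH^+$ and $\cH^-$ be the rings of
functions holomorphic near the unit circle $S^1$, near the disk
$|z|\le1$, and near the disk $1\le|z|\le\infty$, respectively. Given
positive integers $N$ and $M$, consider pairs
\[
a(z)=z^N+\sum_{i\le N-1}v_iz^i\in z^N+z^{N-1}\cH^-,\qquad
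\ha(z)=\sum_{j\ge-M}\hat v_jz^j\in z^{-M}\cH^+ .
\]
Put $\zeta=a-\ha$ and $l=a_{>0}+\ha_{\le0}$, where a subscript selects
the indicated powers of $z$. Then $\zeta\in\cH$, the function $l$ is a
Laurent polynomial, and
\begin{equation}\label{split}
a=l+\zeta_{\le0},\qquad \ha=l-\zeta_{>0}.
\end{equation}

\begin{de}[\cite{WZ}]
The manifold $\cM_{N,M}$ is the set of pairs $(a,\ha)$ for which
\begin{itemize}
\item[(M1)] $\hat v_{-M}\ne0$;
\item[(M2)] none of $a\ha'-a'\ha$, $\zeta'$, $l'$ has a zero on $S^1$;
\item[(M3)] $\zeta$ maps $S^1$ biholomorphically onto a simple closed
curve $\Gamma$ with winding number $1$ around the origin.
\end{itemize}
\end{de}

With local choices of the logarithms, define on $\cM_{N,M}$ the
functions
\begin{align}
&t^0=\frac1{2\pi\ii}\oint_{S^1}\log\frac z\zeta\,\frac{dz}z,\qquad
t^i=\frac1{2\pi\ii}\oint_{S^1}\frac{\zeta^{-i}}i\,\frac{dz}z
\quad(i\in\mathbb Z\setminus\{0\}),\label{t}\\
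&h^j=-\frac Nj\res_{z=\infty}l^{j/N}\frac{dz}z
\quad(1\le j\le N-1),\label{h}\\
&\hh^0=\log\hat v_{-M},\qquad
\hh^k=\frac Mk\res_{z=0}l^{k/M}\frac{dz}z\quad(1\le k\le M).\label{hh}
\end{align}

\begin{Mthm}
For all $N,M\ge1$, there is a structure of semisimple Frobenius manifold
of charge $d=1$ on $\cM_{N,M}$, with flat coordinates
\eqref{t}--\eqref{hh} and with
\begin{itemize}
\item[(i)] unity $e=\p/\p\hh^M$;
\item[(ii)] potential
\begin{align}
\cF_{N,M}={}&\frac1{(2\pi\ii)^2}\oint\!\!\oint_{|z_1|<|z_2|}
\Big(\frac12\zeta(z_1)\zeta(z_2)-\zeta(z_1)l(z_2)+l(z_1)\zeta(z_2)\Big)
\nn\\
&\hspace{38mm}\times
\log\frac{z_2-z_1}{z_2}\,\frac{dz_1}{z_1}\frac{dz_2}{z_2}\nn\\
&-\frac1{(2\pi\ii)^2}\oint_{S^1}\Big(\frac\zeta2+l\Big)\frac{dz}z
\oint_{S^1}\zeta\Big(\log\frac\zeta z-1\Big)\frac{dz}z\nn\\
&+F_{N,M}-\frac{t^{-1}}{2N}\sum_{j=1}^{N-1}h^jh^{N-j},\label{pot}
\end{align}
where $F_{N,M}$ depends only on the $h^j$ and $\hh^k$, and for any
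three of these variables
\begin{equation}\label{FNM}
\frac{\p^3F_{N,M}}{\p x_1\,\p x_2\,\p x_3}
=-(\res_{z=\infty}+\res_{z=0})
\frac{\p_{x_1}l\;\p_{x_2}l\;\p_{x_3}l}{z^2\,l'}\,dz;
\end{equation}
\item[(iii)] Euler vector field
\begin{align}
\cE_{N,M}={}&-\sum_{i\in\mathbb Z}i\,t^i\frac\p{\p t^i}
-\frac{N-1}N\frac\p{\p t^0}
+\sum_{j=1}^{N-1}\frac jNh^j\frac\p{\p h^j}\nn\\
&+\sum_{k=1}^M\frac kM\hh^k\frac\p{\p\hh^k}
+\frac{N+M}N\frac\p{\p\hh^0}.\label{euler}
\end{align}
\end{itemize}
\end{Mthm}

This is the Main Theorem of \cite{WZ} with one correction: \emph{the
last term of \eqref{pot} is missing there} (we refer to the arXiv
version). The term is zero for $N=1$. For $N\ge2$ the function without
it does not solve the associativity equations, see
Proposition~\ref{needed}. The Frobenius structure itself is unchanged,
see Proposition~\ref{same}.

In \cite{WZ}, as in \cite{CDM,WX,MWZ1,MWZ2}, the product is defined on
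covectors and is carried to vectors by inverting the metric. Wu and Zuo
then compute ten families of three-point functions in flat coordinates,
each of which has to be compared with the potential. Our proof needs
none of these steps. We multiply vectors directly, by formula
\eqref{prod}. One injective homomorphism gives the associativity, the
unity and the semisimplicity. One formula gives the whole tensor $c$,
and its terms pair up as the two halves of the Leibniz rule for a third
derivative.

Several ingredients come from earlier work. The metric, its flat
coordinates and the scaling behind the Euler field are those of
\cite{CDM,WZ}. Multiplication modulo the derivative of a superpotential
is the usual rule in Landau--Ginzburg models \cite{DVV,Du}. The first
component of our homomorphism is, up to sign, the form $du(p)$ used for
semisimplicity in \cite{CDM,WZ}. Carlet and Hern\'andez Iglesias
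\cite{CH} showed, for simple poles, that it must be supplemented by data
at the critical points. For the Whitham manifolds, analogues of the
functions $\Omega,\hat\Omega$ in \eqref{prod} and of the first identity
in \eqref{key} occur in Ma's solution of the open WDVV equations
\cite{Ma}, where the Frobenius structure is taken as known. The function
$F_{N,M}$ is the potential of Dubrovin and Zhang \cite{DZ}. We assume no
result from these papers.

Section~2 contains the complete proof. Section~3, which the proof does
not use, makes the comparison with \cite{WZ}. Some remarks close the
paper.

\section{Construction of Frobenius manifolds}

Write $D=z\,\p/\p z$. A subscript $X$ denotes the derivative along a
vector $X$, and an integer subscript $n$ denotes the coefficient of
$z^n$. A tangent vector is thus a pair
\[
X=(a_X,\ha_X)\in z^{N-1}\cH^-\times z^{-M}\cH^+ .
\]
The constant terms of Laurent expansions on $S^1$, at $\infty$ and at
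$0$ are denoted by
\[
[f]=\frac1{2\pi\ii}\oint_{S^1}f\,\frac{dz}z,\qquad
[f]_\infty=-\res_{z=\infty}f\,\frac{dz}z,\qquad
[f]_0=\res_{z=0}f\,\frac{dz}z .
\]
Each of them vanishes on the image of $D$, so we may integrate by parts.
To treat the three places together we put
\[
w=\zeta\ \text{ on }S^1,\qquad w=l\ \text{ at }\infty\text{ and at }0.
\]
Local statements refer to pairs that are holomorphic and uniformly close
to a given pair on an annulus around $S^1$, which may be shrunk as
needed.

\subsection{Flat metric}

By \eqref{split}, the functions $\zeta$ and $l$ can be varied
independently. Let $z(\zeta)$ be the inverse of $\zeta(z)$. By (M3),
$\tau(\zeta)=\log(z(\zeta)/\zeta)$ is holomorphic near $\Gamma$. It
serves as a local chart for $\zeta(z)$, which is recovered by inverting
$\zeta e^{\tau(\zeta)}$. Substituting $dz/z=d\zeta/\zeta+d\tau$ in
\eqref{t} gives
\[
t^i=\frac1{2\pi\ii}\oint_\Gamma\zeta^{-i-1}\tau(\zeta)\,d\zeta,
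\qquad i\in\mathbb Z,
\]
where locally the contour can be kept fixed. These linear functionals
determine $\tau$. Indeed, up to sign they are the Taylor coefficients at
$0$ and $\infty$ of the Cauchy integral of $\tau$, whose jump across
$\Gamma$ is $\tau$.

The $h^j$ and $\hh^k$ are coordinates for $l$, because
\eqref{h}--\eqref{hh} are triangular:
\[
h^j=v_{N-j}+\cdots,\qquad
\hh^k=e^{(k/M-1)\hh^0}\hat v_{k-M}+\cdots\quad(k\ge1).
\]
Here the dots involve only the $v_{N-i}$ with $i<j$, respectively
$\hh^0$ and the $\hat v_{i-M}$ with $0<i<k$. Note that $\zeta_0=-t^{-1}$
and $l_0=\hh^M$.

Call a vector field $X$ \emph{flat} if $\tau_X$ (taken at fixed
$\zeta$), $h^j_X$ and $\hh^k_X$ do not depend on the point of
$\cM_{N,M}$. Flat fields commute, and every tangent vector extends
locally to one. For instance, $\p/\p t^i$ has $\tau_X=\zeta^i$ and
$l_X=0$.

\begin{lem}\label{first}
For a tangent vector $X$, define $\varphi_X(w)$ on $S^1$, at $\infty$
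and at $0$ to be
\[
-\tau_X(\zeta),\qquad
\frac1N\sum_{j=1}^{N-1}h^j_X\,l^{-j/N},\qquad
-\frac1M\sum_{k=0}^{M}\hh^k_X\,l^{-k/M},
\]
respectively. Then $w_X-\varphi_X(w)Dw$ is zero on $S^1$, is $O(1)$ at
$\infty$, and is $O(z)$ at $0$.
\end{lem}

\begin{proof}
On $S^1$, apply $X$ and $D$ to $\log z=\log\zeta+\tau(\zeta)$ and compare
the results. At the two poles we use, for $s\in\mathbb Z$,
\begin{equation}\label{orth}
[l^{s/N-1}Dl]_\infty=N\delta_{s,0},\qquad
[l^{s/M-1}Dl]_0=-M\delta_{s,0}.
\end{equation}
At $\infty$ the function $l_X/Dl$ vanishes, so it has an expansion
$\sum_{j\ge1}b_jl^{-j/N}$ in the local parameter $l^{-1/N}$. For $j<N$
we get $h^j_X=[l^{j/N-1}l_X]_\infty=Nb_j$, and the terms with $j\ge N$
are $O(z^{-N})$. At $0$ we have $l_X/Dl=\sum_{k\ge0}\hat b_kl^{-k/M}$.
For $0\le k\le M$ we get $\hh^k_X=[l^{k/M-1}l_X]_0=-M\hat b_k$, and the
terms with $k>M$ are $O(z^{M+1})$.
\end{proof}

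\begin{prop}\label{flat}
The bilinear form
\begin{equation}\label{metric}
\la X,Y\ra=-\Big[\frac{\zeta_X\zeta_Y}{D\zeta}\Big]
+\Big[\frac{l_Xl_Y}{Dl}\Big]_\infty-\Big[\frac{l_Xl_Y}{Dl}\Big]_0
\end{equation}
is a nondegenerate flat metric with flat coordinates
\eqref{t}--\eqref{hh}.
\end{prop}

\begin{proof}
By Lemma~\ref{first}, $w_Xw_Y/Dw$ has the same constant term as
$\varphi_X\varphi_YDw$ at each of the three places. By \eqref{orth}, the
three terms of \eqref{metric} are therefore, in the same order,
\begin{equation}\label{const}
-\frac1{2\pi\ii}\oint_\Gamma\tau_X\tau_Y\,d\zeta
+\frac1N\sum_{j=1}^{N-1}h^j_Xh^{N-j}_Y
+\frac1M\sum_{k=0}^M\hh^k_X\hh^{M-k}_Y .
\end{equation}
This is constant on flat fields. The pairings of $X$ with $\p/\p t^i$,
$\p/\p h^j$, $\p/\p\hh^k$ are $-t^{-i-1}_X$, $h^{N-j}_X/N$,
$\hh^{M-k}_X/M$, and these numbers determine $X$.
\end{proof}

Let $\equiv$ mean equality on $S^1$, and equality modulo functions
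regular at the point at $\infty$ and at $0$.

\begin{lem}\label{higher}
For flat $X,Y,Z$ one has, at each of the three places,
\begin{equation}\label{key}
w_{XY}\equiv D\Big(\frac{w_Xw_Y}{Dw}\Big),\qquad
w_{XYZ}\equiv D^2\Big(\frac{w_Xw_Yw_Z}{(Dw)^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The relation $\equiv$ is preserved by $D$, by derivatives along vector
fields, and by multiplication by the regular functions $\varphi_X(w)$
and $w_X/Dw$. If $\varphi$ does not depend on the point of $\cM_{N,M}$,
then $Y(\varphi(w)Dw)=D(\varphi(w)w_Y)$. Differentiating
$w_X\equiv\varphi_XDw$ twice in this way gives
\[
w_{XY}\equiv D(\varphi_X\varphi_YDw),\qquad
w_{XYZ}\equiv D^2(\varphi_X\varphi_Y\varphi_ZDw).
\]
Now replace $\varphi_X,\varphi_Y,\varphi_Z$, one at a time, by
$w_X/Dw$, $w_Y/Dw$, $w_Z/Dw$.
\end{proof}

\subsection{Frobenius algebra structure}

The componentwise product of two vectors may have poles of too high an
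order. We lower them by subtracting multiples of $Da$ and $D\ha$. Put
\[
\kappa=\frac{\zeta_X\zeta_Y}{D\zeta}\in\cH,\qquad
R=\Big(\frac{a_Xa_Y}{Da}\Big)_{\ge0}
+\Big(\frac{\ha_X\ha_Y}{D\ha}\Big)_{<0},
\]
where the two fractions in the Laurent polynomial $R$ are expanded at
$\infty$ and at $0$, respectively. Let $\Omega=R+\kappa_{<0}\in\cH^-[z]$
and $\hat\Omega=R-\kappa_{\ge0}\in\cH^+[z^{-1}]$, so that
$\Omega-\hat\Omega=\kappa$. Define
\begin{equation}\label{prod}
X\cdot Y=\big(a_Xa_Y-\Omega\,Da,\ \ \ha_X\ha_Y-\hat\Omega\,D\ha\big).
\end{equation}
This is a tangent vector, since $a_Xa_Y/Da-\Omega=O(z^{-1})$ at $\infty$
and $\ha_X\ha_Y/D\ha-\hat\Omega=O(1)$ at $0$.

Put $f_X=\zeta_X/D\zeta$. Since $a-\ha=\zeta$, there is a unique
$u_X\in\cH$ with
\begin{equation}\label{u}
a_X=u_X+f_X\,Da,\qquad \ha_X=u_X+f_X\,D\ha .
\end{equation}

\begin{prop}\label{alg}
The linear map $\Psi(X)=(u_X,\ a_X\bmod Da,\ \ha_X\bmod D\ha)$ from the
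tangent space to the ring
\[
\cH\ \times\ \cH^-[z]/(Da)\ \times\ \cH^+[z^{-1}]/(D\ha)
\]
is injective and multiplicative. Hence the product \eqref{prod} is
commutative and associative, and its unity is $e=(1,1)=\p/\p\hh^M$.
\end{prop}

\begin{proof}
The last two components of $\Psi$ are multiplicative by \eqref{prod}.
By \eqref{u}, $X\cdot Y=(u_Xu_Y+g\,Da,\ u_Xu_Y+\hat g\,D\ha)$, where
\[
g=u_Xf_Y+u_Yf_X+f_Xf_YDa-\Omega,\qquad
\hat g=u_Xf_Y+u_Yf_X+f_Xf_YD\ha-\hat\Omega .
\]
Here $g-\hat g=f_Xf_YD\zeta-\kappa=0$. So $f_{X\cdot Y}=g$ and
$u_{X\cdot Y}=u_Xu_Y$.

Suppose $\Psi(X)=0$. Then $X=(b\,Da,\hat b\,D\ha)$, and the orders of the
poles force $b\in z^{-1}\cH^-$ and $\hat b\in\cH^+$. For any vector of
this form, \eqref{u} gives
\begin{equation}\label{ub}
u_X=(\hat b-b)\,\frac{Da\,D\ha}{D\zeta}.
\end{equation}
Thus $b=\hat b\in z^{-1}\cH^-\cap\cH^+=\{0\}$, and $X=0$.

Finally, $\Psi(e)=(1,1,1)$. Since $\zeta_e=0$ and $l_e=1$, we have
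$\tau_e=0$, $h^j_e=[l^{j/N-1}]_\infty=0$ and
$\hh^k_e=[l^{k/M-1}]_0=\delta_{k,M}$.
\end{proof}

Given $X,Y,Z$, put $C(w)=w_Xw_Yw_Z/Dw$. The part of $C(w+r)$ that is
linear in $r$ is
\begin{equation}\label{L}
L_w(r)=\frac{r_Xw_Yw_Z+r_Yw_Xw_Z+r_Zw_Xw_Y}{Dw}
-\frac{w_Xw_Yw_Z}{(Dw)^2}\,Dr .
\end{equation}

\begin{prop}\label{three}
With $m=(a+\ha)/2$, one has
\begin{equation}\label{c}
\la X\cdot Y,Z\ra=[C(l)]_\infty-[C(l)]_0
+[L_l(\zeta_{\le0})]_\infty+[L_l(\zeta_{>0})]_0-[L_\zeta(m)].
\end{equation}
In particular, $c(X,Y,Z)=\la X\cdot Y,Z\ra$ is symmetric.
\end{prop}

\begin{proof}
By \eqref{split}, $a=l+r$ with $r=\zeta_{\le0}=O(1)$ at $\infty$, and
$\ha=l+r$ with $r=-\zeta_{>0}=O(z)$ at $0$. We have the bounds
\[
\begin{array}{lll}
l_Xl_Y/Dl=O(z^{N-2}),\quad& C(l)=O(z^{2N-3})\quad&\text{at }\infty,\\[2pt]
l_Xl_Y/Dl=O(z^{-M}),& C(l)=O(z^{-2M})&\text{at }0 .
\end{array}
\]
Replace $l$ by $l+r$ and expand in $r$. Each degree in $r$ improves these
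bounds by at least a factor $z^{1-N}$ at $\infty$ and $z^{M+1}$ at $0$.
So only degree zero contributes to the constant terms of the first
expression, and only degrees zero and one to those of the second. That
is,
\begin{gather}
\la X,Y\ra=\Big[\frac{a_Xa_Y}{Da}\Big]_\infty
-\Big[\frac{\ha_X\ha_Y}{D\ha}\Big]_0-[\zeta_Xf_Y],\label{metric2}\\
[C(a)]_\infty=[C(l)+L_l(\zeta_{\le0})]_\infty,\qquad
[C(\ha)]_0=[C(l)-L_l(\zeta_{>0})]_0 .\label{lin}
\end{gather}
Insert \eqref{prod} into \eqref{metric2}. By Cauchy's theorem,
$[\Omega a_Z]_\infty=[\Omega a_Z]$ and
$[\hat\Omega\ha_Z]_0=[\hat\Omega\ha_Z]$. Using \eqref{u} for $Z$, we
obtain
\[
\la X\cdot Y,Z\ra=[C(a)]_\infty-[C(\ha)]_0
-\big[(\Omega-\hat\Omega)u_Z+(a_Xa_Y-\ha_X\ha_Y)f_Z\big].
\]
The function in the last bracket is $L_\zeta(m)$, because
$\Omega-\hat\Omega=\zeta_X\zeta_Y/D\zeta$, $u_Z=m_Z-f_ZDm$ and
$a_Xa_Y-\ha_X\ha_Y=m_X\zeta_Y+m_Y\zeta_X$. Now \eqref{lin} gives
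\eqref{c}.
\end{proof}

\subsection{The potential}

All vector fields in this subsection are flat. The first two terms of
\eqref{c} form the right-hand side of \eqref{FNM}. That they can be
integrated is known from \cite{DZ}; here is a direct proof.

\begin{lem}\label{finite}
There is a function $F_{N,M}$ of the $h^j$ and $\hh^k$ satisfying
\eqref{FNM}.
\end{lem}

\begin{proof}
Put $\{f\}=[f]_\infty-[f]_0$ and $g_{X,Y}=l_Xl_Y/Dl$. By the Poincar\'e
lemma it suffices to show that $U\{l_Xg_{Y,Z}\}$ is symmetric in $U$ and
$X$. Let $R_{X,Y}$ be a Laurent polynomial with $R_{X,Y}\equiv g_{X,Y}$
at both poles. By \eqref{key} and $l_0=\hh^M$, we have
$l_{XY}=DR_{X,Y}$. The functional $\{\ \}$ vanishes on Laurent
polynomials. It also vanishes on
$(g_{X,Z}-R_{X,Z})\,D(g_{U,Y}-R_{U,Y})$, which is zero at $0$ and
$\infty$. Expanding this product and integrating by parts gives
\[
\{l_{UY}\,g_{X,Z}-l_{XZ}\,g_{U,Y}\}=\{g_{X,Z}\,Dg_{U,Y}\}.
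\]
By this identity and the one with $U$ and $X$ exchanged,
$U\{l_Xg_{Y,Z}\}-X\{l_Ug_{Y,Z}\}$ equals
\[
\Big\{g_{X,Z}\,Dg_{U,Y}-g_{U,Z}\,Dg_{X,Y}
-\frac{l_Yl_Z}{(Dl)^2}\,(l_X\,Dl_U-l_U\,Dl_X)\Big\}.
\]
The function in braces is identically zero, as one sees by applying the
product rule to $g_{U,Y}=l_U\,(l_Y/Dl)$ and $g_{X,Y}=l_X\,(l_Y/Dl)$.
\end{proof}

Introduce
\[
P=\frac1{2N}\sum_{j=1}^{N-1}h^jh^{N-j},\qquad
Q=\Big[\zeta\Big(\log\frac\zeta z-1\Big)\Big].
\]
By \eqref{split}, $m_0=l_0+\frac12\zeta_0$ and
$m_n=l_n-\frac12\sgn(n)\,\zeta_n$ for $n\ne0$. Expanding
$\log(1-z_1/z_2)=-\sum_{n>0}(z_1/z_2)^n/n$ turns \eqref{pot} into
\begin{equation}\label{pot2}
\cF_{N,M}=F_{N,M}+\zeta_0P-m_0Q
+\sum_{n\ne0}\frac{l_n\zeta_{-n}}n
-\frac12\sum_{n>0}\frac{\zeta_n\zeta_{-n}}n .
\end{equation}
The coefficients $\zeta_n$ decay geometrically and locally uniformly, so
these series can be differentiated term by term.

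\begin{prop}\label{potential}
One has $c(X,Y,Z)=XYZ\,\cF_{N,M}$.
\end{prop}

\begin{proof}
Lemma~\ref{finite} accounts for the first two terms of \eqref{c}. In the
other three we expand $\zeta_{\le0}$, $\zeta_{>0}$ and $m$ in powers of
$z$.

\emph{Nonzero powers.} For functions $\rho,\sigma$ on $\cM_{N,M}$, put
\[
B(\rho,\sigma)=\rho\,\sigma_{XYZ}+\rho_X\sigma_{YZ}+\rho_Y\sigma_{XZ}
+\rho_Z\sigma_{XY}.
\]
The Leibniz rule reads
$(\rho\sigma)_{XYZ}=B(\rho,\sigma)+B(\sigma,\rho)$. Let $n\ne0$ on $S^1$,
$n<0$ at $\infty$, or $n>0$ at $0$. By \eqref{key}, the coefficients of
$z^{-n}$ in $w_Xw_Y/Dw$ and in $w_Xw_Yw_Z/(Dw)^2$ are $-(w_{-n})_{XY}/n$
and $(w_{-n})_{XYZ}/n^2$. Hence, by \eqref{L}, the constant term of
$L_w(\rho z^n)$ is $-B(\rho,w_{-n})/n$. The nonzero powers therefore
contribute to \eqref{c} the sum
\begin{align*}
\sum_{n\ne0}\frac{B(\zeta_{-n},l_n)+B(m_n,\zeta_{-n})}n
&=\sum_{n\ne0}\frac{B(\zeta_{-n},l_n)+B(l_n,\zeta_{-n})}n
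-\sum_{n\ne0}\frac{B(\zeta_n,\zeta_{-n})}{2|n|}\\
&=XYZ\Big(\sum_{n\ne0}\frac{l_n\zeta_{-n}}n
-\frac12\sum_{n>0}\frac{\zeta_n\zeta_{-n}}n\Big).
\end{align*}

\emph{The power zero.} By \eqref{const}, $P_{XY}=[l_Xl_Y/Dl]_\infty$.
Next, $Q_X=[\zeta_X\log(\zeta/z)]$, so \eqref{key} and an integration by
parts give
\[
Q_{XY}=\Big[\frac{\zeta_X\zeta_Y}\zeta\Big]
-\Big[\frac{\zeta_X\zeta_Y}{D\zeta}\Big(\frac{D\zeta}\zeta-1\Big)\Big]
=\Big[\frac{\zeta_X\zeta_Y}{D\zeta}\Big].
\]
Both $P_{XY}$ and $Q_{XY}$ are constant by \eqref{const}, while $\zeta_0$
and $m_0$ are linear in the flat coordinates. The power zero therefore
contributes
\[
[L_l(\zeta_0)]_\infty-[L_\zeta(m_0)]=XYZ(\zeta_0P-m_0Q).
\]
Together these are the third derivatives of \eqref{pot2}.
\end{proof}

\subsection{The Euler vector field}

\begin{prop}\label{scaling}
The vector field \eqref{euler} satisfies {\rm(F3)} with $d=1$.
\end{prop}

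\begin{proof}
Consider the local flow $(a,\ha)(z)\mapsto e^s(a,\ha)(e^{-s/N}z)$, which
preserves the leading term $z^N$. The functions $\zeta$, $l$, $m$ and all
tangent vectors transform by the same rule. A rescaling of $z$ commutes
with $D$ and with truncations, and does not change constant terms.

By \eqref{t}--\eqref{hh}, the flow multiplies $t^i$ $(i\ne0)$, $h^j$ and
$\hh^k$ $(k\ne0)$ by $e^{-is}$, $e^{js/N}$ and $e^{ks/M}$. It adds
$(1/N-1)s$ to $t^0$ and $(1+M/N)s$ to $\hh^0$. Its generator is thus the
affine field $E=\cE_{N,M}$, and $\nabla\nabla E=0$. By \eqref{metric} and
\eqref{c}, the flow multiplies the metric by $e^s$ and $c$ by $e^{2s}$.
So $\Lie_E\la\ ,\ \ra=\la\ ,\ \ra$ and $\Lie_Ec=2c$. Since the metric is
nondegenerate, $\Lie_E(\cdot)=\cdot$ follows.
\end{proof}

\subsection{Proof of Main Theorem}

Propositions~\ref{flat}, \ref{alg} and \ref{three} give the Frobenius
algebras, (F1) and (i). Proposition~\ref{potential} gives (F2) and (ii),
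and Proposition~\ref{scaling} gives (F3) and (iii). It remains to prove
semisimplicity.

Call a point generic if the zeros of $Da$ in $|z|\ge1$ and the zeros of
$D\ha$ in $|z|\le1$ are simple and lie off $S^1$. This condition is open.
It is also dense: the point $(a+\epsilon/z,\ \ha-\epsilon z)$ is generic
unless $\epsilon$ is a value on $S^1$, or one of the finitely many
critical values on the relevant disk, of $zDa$ or of $z^{-1}D\ha$. These
$\epsilon$ form a set of measure zero.

At a generic point, let $p_1,\dots,p_n$ be all these zeros. Evaluation at
them identifies the target of $\Psi$ with $\cH\times\mathbb C^n$, which
has no nonzero nilpotent element. By Proposition~\ref{alg}, the tangent
algebra has none either.

In fact $\Psi$ is an isomorphism at such a point. By \eqref{ub}, the
vectors $(b\,Da,\hat b\,D\ha)$ with $b\in z^{-1}\cH^-$ and
$\hat b\in\cH^+$ are mapped onto $\cH\times\{0\}$. The vector
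$(Da,D\ha)/(z-p_i)$ is mapped to a nonzero element of the $i$-th factor
$\mathbb C$. The Main Theorem is proved. \qed

\section{Relation to the construction of Wu and Zuo}

Let $\alpha,\beta\in\{a,\ha\}$. Write $d\alpha(p)$ for the covector
$X\mapsto\alpha_X(p)$, where $|p|>1$ if $\alpha=a$ and $0<|p|<1$ if
$\alpha=\ha$. In \cite{WZ} the Frobenius algebras are defined by
\begin{align}
\la d\alpha(p),d\beta(q)\ra^*
&=\frac{pq}{p-q}\big(\alpha'(p)-\beta'(q)\big),\label{WZ1}\\
d\alpha(p)\cdot d\beta(q)
&=\frac{pq}{p-q}\big(\alpha'(p)\,d\beta(q)-\beta'(q)\,d\alpha(p)\big).
\label{WZ2}
\end{align}

\begin{prop}\label{same}
The metric \eqref{metric} and the product \eqref{prod} induce
\eqref{WZ1} and \eqref{WZ2} on covectors.
\end{prop}

\begin{proof}
Put $\psi_p(z)=\alpha'(p)\,pz/(p-z)$, and consider the tangent vector
\[
K_p=\frac{pz}{z-p}\big(a'(z)-\alpha'(p),\ \ha'(z)-\alpha'(p)\big)
=(\psi_p,\psi_p)+\frac p{z-p}\,(Da,D\ha).
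\]
As $\psi_p$ is regular at $\infty$ and vanishes at $0$, it does not
contribute to \eqref{metric2}. By the residue theorem,
\[
\la K_p,Y\ra=\Big[\frac{p\,a_Y}{z-p}\Big]_\infty
-\Big[\frac{p\,\ha_Y}{z-p}\Big]_0
-\Big[\frac{p\,(a_Y-\ha_Y)}{z-p}\Big]=\alpha_Y(p).
\]
So $K_p$ is dual to $d\alpha(p)$, and evaluating $d\beta(q)$ on it gives
\eqref{WZ1}. If $\alpha'(p)\ne0$, then $z-p$ is invertible in the target
of $\Psi$, and $\Psi(K_p)=(\psi_p,\psi_p,\psi_p)$. Define $\psi_q$ in the
same way from $\beta$. Then \eqref{WZ2} follows from the partial fraction
identity
\[
\psi_p\psi_q=\frac{pq}{p-q}\big(\alpha'(p)\psi_q-\beta'(q)\psi_p\big)
\]
when $\alpha'(p)\beta'(q)\ne0$, and by continuity in general.
\end{proof}

Let $G=-t^{-1}P$ be the last term of \eqref{pot}, so that the potential
stated in \cite{WZ} is $\cF_{N,M}-G$. Since $eG=0$, this function defines
the same metric, together with a product $*$ given by
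$\la X*Y,Z\ra=\la X\cdot Y,Z\ra-XYZ\,G$ for flat $X,Y,Z$.

\begin{prop}\label{needed}
For $N\ge2$, the product $*$ is not associative at any point of
$\cM_{N,M}$.
\end{prop}

\begin{proof}
At the given point take $X=(z^{-\mu},0)$ and $Y=(0,z^\nu)$ with
$\mu,\nu\ge1$. These vectors annihilate $t^{-1}$ and all $h^j$, so
multiplication by either of them is the same for both products. Take
$Z=\p/\p h^{N-1}$ and $U=\p/\p t^{-1}$. Then $ZUG=-h^1/N$, and the
associativity of \eqref{prod} gives
\[
\la X*(Y*Z)-(X*Y)*Z,\,U\ra
=\la(X\cdot Y)\cdot Z-(X\cdot Y)*Z,\,U\ra=-\frac1N\,h^1_{X\cdot Y}.
\]
Here $h^1=v_{N-1}$. By \eqref{prod}, $a_{X\cdot Y}=-\kappa_{<0}\,Da$ with
$\kappa=-z^{\nu-\mu}/D\zeta$, so the right-hand side is the coefficient
$\kappa_{-1}$. It is nonzero for a suitable value of $\nu-\mu$, since
$1/D\zeta$ has a nonzero Laurent coefficient.
\end{proof}

The correction agrees with the list of three-point functions in
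\cite[Section~2.3]{WZ}, which gives
$c(\p/\p h^j,\p/\p h^{N-j},\p/\p t^{-1})=-1/N$. This value comes entirely
from $G$. It belongs to one of the cases for which the comparison with
the potential is not written out there.

\section{Conclusions and remarks}

The Frobenius structure on $\cM_{N,M}$ rests on two facts. The map $\Psi$
embeds the tangent algebra in a commutative ring, and the identities
\eqref{key} turn formula \eqref{c} into a third derivative. Of the three
conditions in (M2) we used only $\zeta'\ne0$, so the Main Theorem holds on
the larger open set where the other two are dropped.

In \cite{WZ} the intersection form and the bi-hamiltonian structure of the
dispersionless Toda lattice hierarchy are obtained from \eqref{WZ1},
\eqref{WZ2} and the Euler vector field. By Proposition~\ref{same}, they
are not affected by the correction of the potential.

\end{document}
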